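\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Bin}{Bin} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr} \DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO} \DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{S} \DeclareMathOperator{\Ex}{Ex}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\IC}{\mathbb{C}} \newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}} \newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}} \newcommand{\IF}{\mathbb{F}}
\newcommand{\tG}{\widetilde{G}} \newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\cM}{\mathcal{M}}
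\newcommand{\cN}{\mathcal{N}} \newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}} \newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}} \newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}} \newcommand{\cS}{\mathscr{S}}
\newcommand{\fM}{\mathfrak{M}} \newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}} \newcommand{\fsl}{\mathfrak{sl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Excess fibres on all minimal models]{Excess fibres for all crepant resolutions and for any number of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a polyhedral group $G$, Boissi\`ere and Sarti found inside the $G$-Hilbert scheme of $\IC^3$ a partial resolution of the associated Kleinian singularity, in which the curves of the binary representations are contracted. We extend their theorem, for every $n$, to every minimal model of the space of $n$ orbits lying on a common invariant quadric, and we classify and count these models. For $n=1$ we obtain all crepant resolutions of $\IC^3/G$: there are $30$ for the octahedral group and $84$ for the icosahedral group. We also show that the Hilbert scheme of $n\geq2$ orbits on the invariant cone is non-reduced for every non-trivial $G$ except the Klein four-group.
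\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\SO(3,\IR)$ be a non-trivial polyhedral group and $\tG\subset\SU(2)$ its binary cover. An irreducible representation of $\tG$ is \emph{pure} if it factors through $G$ and \emph{binary} otherwise. We write $\Bin$ for the set of binary ones. The group $G$ preserves a quadratic form $q$ on $\IC^3$, and the cone $K=\{q=0\}$ satisfies $K/G\cong\IC^2/\tG$. Proving a conjecture of Barth, Boissi\`ere and Sarti \cite[Theorem 1.1]{BS} showed that the crepant resolution $G\text{-}\Hilb(\IC^3)$ contains a partial resolution of $K/G$. It is obtained from the minimal resolution $\tG\text{-}\Hilb(\IC^2)$ by contracting to nodes the exceptional curves $E(\rho)$ with $\rho\in\Bin$.

This statement concerns one resolution and one orbit, and we remove both restrictions. For $n\geq1$, consider the variety of $n$ orbits lying on a common quadric:
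$$
\Sigma_n:=\{p_1+\dots+p_n\in\Sym^n(\IC^3/G)\mid q(p_1)=\dots=q(p_n)\}.
$$
Thus $\Sigma_1=\IC^3/G$, and the zero fibre of $q:\Sigma_n\to\IC$ is $\Sym^n(K/G)$. A \emph{minimal model} of $\Sigma_n$ is a projective crepant birational morphism $\cM\to\Sigma_n$ with $\cM$ terminal and $\IQ$-factorial. Models and resolutions are counted up to isomorphism over $\Sigma_n$. We write $nG\text{-}\Hilb$ for the Hilbert scheme of invariant subschemes whose ring of functions is $\IC[G]^{\oplus n}$ as a $G$-module. For $k\in\IN^{\Bin}$ we set $|k|^2:=\sum_\rho k_\rho^2$.

\begin{theorem}\label{th:main}
Let $n\geq1$, let $\cM$ be any minimal model of $\Sigma_n$, and let $\cY\subset\cM$ be the subscheme $q=0$.
\begin{enumerate}
\item The scheme $\cY$ is a normal variety and a crepant partial resolution of $\Sym^n(K/G)$. It has a projective symplectic resolution $\cS:\cX\to\cY$, and $\cM$ is smooth outside $\cY$.
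\item Each point of $\cY$ has a \emph{type} $k\in\IN^{\Bin}$. Over an analytic neighbourhood of the point, $\cX\to\cY\subset\cM$ is the product of a smooth germ of dimension $2n-2|k|^2$ with the germ over the origin of
$$
\prod_{\rho\in\Bin}T^*\Gr(k_\rho,2k_\rho)\longrightarrow\{(N_\rho)\mid N_\rho^2=0\}\subset\{(t,(N_\rho))\mid N_\rho^2=t\},
$$
where $N_\rho\in\fsl_{2k_\rho}$ and $t\in\IC$. The type $k$ occurs if and only if $|k|^2\leq n$.
\item For one of the minimal models, $\cX=n\tG\text{-}\Hilb(\IC^2)$, $\cY=nG\text{-}\Hilb(K)_{\rm red}$, the map $\cS$ is the quotient by $\pm1$, and $\cM$ is the closure in $nG\text{-}\Hilb(\IC^3)$ of the set of unions of $n$ free orbits on which $q$ is constant.
\end{enumerate}
\end{theorem}

The spaces fit into the diagram
$$
\xymatrix{\cX\ar@{->>}[r]^{\cS}\ar[d]&\cY\ar@{^(->}[r]\ar[d]&\cM\ar[d]^{\pi}\\
\Sym^n(\IC^2/\tG)\ar[r]^{\sim}&\Sym^n(K/G)\ar@{^(->}[r]&\Sigma_n}
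$$
For $n=1$, the only non-trivial local model is the resolution of a node in $\fsl_2=\IC^3$.

To classify the models, view the non-trivial irreducible representations of $\tG$ as the base $\Delta$ of an A-D-E root system with Weyl group $W$. Let $\tD$ be $\Delta$ together with the lowest root, which stands for the trivial representation, and let $d_\alpha$ be the dimension of the representation $\alpha\in\tD$. An \emph{affine marking} is a subset $\Pi\subset\tD$ of the form $w\Bin$, with $w\in W$, in which the vertex $w\rho$ carries the label $\dim\rho$. The labels are part of the data, but $w$ is not. A \emph{marking} is an affine marking contained in $\Delta$.

\begin{theorem}\label{th:threefold}
Every crepant resolution of $\IC^3/G$ is projective, and these resolutions are in bijection with the markings. For the marking $\Pi$, the map $\cS$ contracts the curves $E(\alpha)$, $\alpha\in\Pi$, to nodes and maps each of the other exceptional curves isomorphically. The scheme $G\text{-}\Hilb(\IC^3)$ corresponds to $w=1$. The number of crepant resolutions is:
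$$
\begin{array}{|c|c|c|c|c|c|}\hline
C_m&D_{2l+1}&D_{2l}&\text{tetrahedral}&\text{octahedral}&\text{icosahedral}\\\hline
1&l+1&(l+1)^2&5&30&84\\\hline
\end{array}
$$
Here $D_m$ has order $2m$. The surface $\cY$ is that of Boissi\`ere and Sarti for exactly $3$ resolutions in the octahedral case, $12$ in the icosahedral case, and one in the other cases.
\end{theorem}

\begin{theorem}\label{th:count}
Let $f$ be the number of one-dimensional representations of $\tG$, and set $h_\Pi:=\sum_{\alpha\in\tD\setminus\Pi}d_\alpha$. For every $n\geq1$, the number of minimal models of $\Sigma_n$ is
$$
\frac1f\sum_{\Pi}\#\Big\{z\in\IN^{\tD\setminus\Pi}\ \Big|\ \sum_\alpha d_\alpha z_\alpha=(n-1)h_\Pi+1\Big\},
$$
where $\Pi$ runs through the affine markings.
\end{theorem}

For $n\geq2$ we make no claim about non-projective models.

Two lines of work are close to ours. For $n=1$, the study of a threefold through a partial resolution of a Du Val section goes back to Reid \cite{Re}. Nolla de Celis and Sekiya \cite{NS} constructed all projective crepant resolutions of $\IC^3/G$ for the cyclic, dihedral and tetrahedral groups, and left the other two groups aside. Wemyss \cite{We} realized the minimal models of any compound Du Val singularity as moduli spaces, governed by a restricted root system (see also \cite{IW}). Chambers and marked Dynkin diagrams are thus familiar in this setting. To our knowledge, the classification by labelled diagrams and the numbers $30$ and $84$ are new.

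For $n\geq2$, Bellamy \cite{Be} counted the projective symplectic resolutions of $\Sym^n(\IC^2/\tG)$. Bellamy and Craw \cite{BC} described them as quiver varieties, with \'etale local models for their contractions. Craw, Gammelgaard, Gyenge and Szendr\H{o}i \cite{CGGS}, completed by Craw and Yamagishi \cite{CY}, identified the reduced schemes underlying orbifold Quot schemes with quiver varieties. This covers the normality and the symplectic resolution of $nG\text{-}\Hilb(K)_{\rm red}$. These works concern the left half of the diagram, whereas Barth's problem is about the ambient space $\cM$. We also compute the local equations of the invariant Hilbert schemes of $K$, nilpotents included (Theorem \ref{th:local}). It follows that the passage to the reduced scheme in \cite[Theorem 1.1]{CGGS} cannot be omitted (Corollary \ref{cor:application}).

Our main tool is to write three commuting operators, on which $q$ takes the value $t$, as a single matrix of square $t$. Stability makes this matrix vary transversally to its conjugacy class, and this gives the local structure. The classification then comes from a computation of the movable cone on the smooth quadrics.

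Sections \ref{s:groups} and \ref{s:quiver} fix the notations and recall what we need on quiver varieties. Section \ref{s:models} studies the local models, and Section \ref{s:clusters} applies them to Hilbert schemes. The varieties $\cM$ are constructed in Section \ref{s:construction}, and Theorem \ref{th:main} is proved in Section \ref{s:all}. Section \ref{s:markings} contains the proofs of Theorems \ref{th:threefold} and \ref{th:count}. We end with an example and an application.

\section{Rotation groups}\label{s:groups}

\subsection{The invariant quadrics}

Set $L:=\IC^2$ and $B:=\IC[a,b,c]$, and split $A:=\IC[x,y]$ into its even and odd parts $A^+\oplus A^-$. We identify $\IC^3$ with $\fsl(L)$, on which $\tG$ acts by conjugation, using the coordinates
$$
\Xi=\begin{pmatrix}c&-a\\b&-c\end{pmatrix},\qquad \Xi^2=q=c^2-ab.
$$
The substitution $a=x^2$, $b=y^2$, $c=xy$ gives $\Xi=\binom xy(y,-x)$ and an equivariant isomorphism $B/qB\cong A^+$. We set $Q_t:=\{q=t\}$. The group $G$ acts freely on $K\setminus\{0\}$ and preserves the residue $2$-form $\omega$ of each $Q_t$.

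\begin{lemma}\label{lem:Sigma}
The variety $\Sigma_n$ is normal of dimension $2n+1$. Its canonical class is trivial and its class group is torsion.
\end{lemma}

\begin{proof}
It is the quotient by $G^n\rtimes\mathfrak S_n$ of the cone $q(p_1)=\dots=q(p_n)$ in $\IC^{3n}$. This cone is a complete intersection. It is singular only where two of the $p_k$ vanish, that is, in codimension $5$. So it is factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA}. The group acts freely in codimension one and preserves the volume form $dq\wedge\omega_1\wedge\dots\wedge\omega_n$.
\end{proof}

\subsection{Roots and chambers}\label{ss:roots}

Let $\langle\,,\rangle$ be the scalar product of characters. By McKay's observation, the representation ring $R(\tG)$ with the form
$$
(\beta,\beta'):=2\langle\beta,\beta'\rangle-\langle\beta\otimes L,\beta'\rangle
$$
is an affine root lattice $\IZ\delta\oplus\IZ\Delta$, where $\delta=\IC[\tG]$. Let $\Phi\subset\IZ\Delta$ be the finite root system. The elements with $(\beta,\beta)\leq2$ are the $m\delta$ and the $m\delta+\alpha$ with $\alpha\in\Phi$, where $m$ is the multiplicity of the trivial representation. The elements of $\Bin\subset\Delta$ are pairwise orthogonal.

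Set $\widetilde\Theta:=\Hom(R(\tG),\IQ)$, and let $\Theta=\Hom(R(G),\IQ)$ be the subspace of forms vanishing on $\Bin$. For $\theta\in\Theta$ we have $\theta(\delta)=\theta(\IC[G])$. Let $\cA$ be the arrangement in $\widetilde\Theta$ of the hyperplanes
$$
\delta^\perp\quad\text{and}\quad(m\delta+\alpha)^\perp,\qquad\alpha\in\Phi,\ |m|<n.
$$
Those containing $\Theta$ are the $\rho^\perp$ with $\rho\in\Bin$. The others cut $\Theta$ into open \emph{chambers}, whose points we call \emph{generic}. The form $\theta_+\in\Theta$ equal to $1$ on all pure representations is generic. For a generic $\theta$, let $\tilde\theta$ be the form equal to $\theta$ on the pure representations and to a sufficiently small $\varepsilon>0$ on the binary ones. It lies on no hyperplane of $\cA$.

\subsection{Axes}

An \emph{axis} is a line $\Lambda\subset\IC^3$ whose pointwise stabilizer $G_\Lambda$ is non-trivial. This stabilizer is cyclic. For a non-trivial character $\chi$ of $G_\Lambda$, set $\gamma_{\Lambda,\chi}:=\Ind_{G_\Lambda}^G\chi$.

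\begin{lemma}\label{lem:basis}
When $(\Lambda,\chi)$ runs through the conjugacy classes of such pairs, the $\gamma_{\Lambda,\chi}$ together with $\IC[G]$ form a basis of $R(G)\otimes\IQ$.
\end{lemma}

\begin{proof}
The $G_\Lambda$ are the maximal cyclic subgroups of $G$, and $\Ind_{G_\Lambda}^G1=\IC[G]-\sum_{\chi\neq1}\gamma_{\Lambda,\chi}$. So these elements span by Artin's induction theorem. An element preserving $\Lambda$ acts on $G_\Lambda$ trivially or by inversion. Hence there are as many classes of pairs $(\Lambda,\chi)$ as of pairs $(\Lambda,g)$ with $1\neq g\in G_\Lambda$. Since $g$ determines $\Lambda$, this is the number of non-trivial conjugacy classes of $G$.
\end{proof}

We shall use the open simplicial cone, which contains $\theta_+$:
$$
F:=\{\theta\in\Theta\mid\theta(\delta)>0\text{ and }\theta(\gamma_{\Lambda,\chi})>0\text{ for all }(\Lambda,\chi)\}.
$$

\section{Moduli spaces in dimension two}\label{s:quiver}

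A \emph{quiver datum} on a $\tG$-module $\widetilde V$ consists of a $\tG$-linear map $\binom xy:\widetilde V\to\widetilde V\otimes L$, an invariant vector $i$ and an invariant linear form $j$, such that $[x,y]=2ij$. For $\eta\in\widetilde\Theta$, it is \emph{$\eta$-semistable} if every submodule $V'$ preserved by $x,y$ satisfies
\begin{equation}\label{eq:stab}
V'\subset\ker j\ \Rightarrow\ \eta(V')\geq0,\qquad i\in V'\ \Rightarrow\ \eta(\widetilde V/V')\leq0.
\end{equation}
It is \emph{stable} if the first inequality is strict for $V'\neq0$ and the second for $V'\neq\widetilde V$. This is King's stability \cite{Ki} for the framed module $\IC\oplus\widetilde V$.

Let $\fM_\eta$ be Nakajima's moduli space of $\eta$-semistable data on $\IC[\tG]^{\oplus n}$. On a moduli space of stable objects, let $\cV_\rho$ be the tautological bundle of multiplicities of $\rho$, and set
$$
\ell(\eta'):=\sum_\rho\eta'(\rho)\,c_1(\cV_\rho).
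$$

\begin{theorem}\label{th:known}
Suppose that $\eta\in\widetilde\Theta$ lies on no hyperplane of $\cA$.
\begin{enumerate}
\item Semistable data on $\IC[\tG]^{\oplus n}$ are stable, and semisimplification defines a projective symplectic resolution $\fM_\eta\to\Sym^n(\IC^2/\tG)$.
\item If $n\geq2$, the class $\ell(\eta')$ is nef on $\fM_\eta$ if and only if $\eta'$ lies in the closure of the region of $\cA$ containing $\eta$.
\item If $n=1$ and $\eta(\delta)>0$, let $w\in W$ be such that $\eta$ is positive on $w^{-1}\Delta$. On the minimal resolution $\fM_\eta$ one has $\ell(\eta')\cdot E(\alpha)=\eta'(w^{-1}\alpha)$ for all $\alpha\in\Delta$.
\end{enumerate}
Moreover, for arbitrary $\eta\in\widetilde\Theta$:
\begin{enumerate}\setcounter{enumi}{3}
\item A module $\widetilde V$ with $(\widetilde V,\widetilde V)\leq2\dim\widetilde V^{\tG}$ carries an $\eta$-semistable datum.
\end{enumerate}
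\end{theorem}

For $n\geq2$, assertions (1) and (2) are \cite[Theorems 1.1 and 1.7]{BC}. The case $n=1$ is classical \cite{GSV,Kr,CS}. The inequality in (4) describes the weights of the basic representation of the affine Lie algebra \cite[\S12.6]{Kac}. So (4) follows for general $\eta$ from \cite[Theorem 10.2]{N2} and \cite[Corollary 4.2]{N1}, and then for all $\eta$ by specialization.

\section{Local models}\label{s:models}

Let $P=\bigoplus_{\rho\in\Bin}P_\rho\otimes\rho$ be a sum of binary representations. An equivariant endomorphism $N$ of $P$ is a family $(N_\rho)$ with $N_\rho\in\End(P_\rho)$. Define the schemes
\begin{align*}
\cD(P)&:=\{(t,N)\in\IC\times\End_{\tG}(P)\mid N^2=t,\ \tr N=0\},\\
\cD'(P)&:=\{(t,N)\in\cD(P)\mid\tr N_\rho=0\text{ for all }\rho\},
\end{align*}
and let $\cN(P)$, $\cN'(P)$ be their fibres over $t=0$. Let $\widetilde\cN(P)$ be the scheme of pairs $(N,U)$, where $U\subset P$ is a submodule with $NP\subset U$ and $NU=0$. It is the cotangent bundle of the variety of submodules of $P$.

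\begin{lemma}\label{lem:model}
\begin{enumerate}
\item One has $\cN'(P)=\cN(P)_{\rm red}$. The scheme $\cN(P)$ is reduced at the origin if and only if at most one $P_\rho$ is non-zero.
\item Suppose that $\dim P_\rho=2k_\rho$ for all $\rho$. Then $\cN'(P)$ is a normal Gorenstein variety of dimension $2|k|^2$, with crepant resolution $\prod_\rho T^*\Gr(k_\rho,2k_\rho)$. The scheme $\cD'(P)$ is a terminal Gorenstein variety, smooth over $\{t\neq0\}$. It is smooth at the origin if and only if $|k|^2\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\diamond$ By Weyman's theorem \cite{Wy}, the entries of the square of a generic matrix and the non-leading coefficients of its characteristic polynomial generate a radical ideal. By Newton's formulas, the trace is the only coefficient needed. So $\cN'(P)$ is reduced, and it has the same points as $\cN(P)$. If two of the $P_\rho$ are non-zero, their tangent spaces at the origin differ. Otherwise the two schemes are equal.

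$\diamond$ In (2), $\cN'(P)$ is a product of closures of conjugacy classes, so it is normal and Cohen--Macaulay \cite{KP}. The product of cotangent bundles maps onto it birationally and has trivial canonical class. This gives the assertions on $\cN'(P)$.

After the \'etale base change $t=s^2$, the part $t\neq0$ of $\cD'(P)$ becomes $\IC^*\times\prod_\rho\GL_{2k_\rho}/(\GL_{k_\rho}\times\GL_{k_\rho})$. Let $R$ be the graded coordinate ring of $\cD'(P)$, and $\mathfrak p$ the prime ideal of the closure of this part. The ring $R/(\mathfrak p+tR)$ is a quotient of the domain $R/tR$ of the same dimension $2|k|^2$, so $\mathfrak p\subset tR$. Since $t\notin\mathfrak p$, we get $\mathfrak p=t\mathfrak p$, hence $\mathfrak p=0$. Thus $R$ is a domain. It is normal and Gorenstein because $R/tR$ and $R[1/t]$ are.

The Cartier divisor $\cN'(P)$ has canonical singularities. By inversion of adjunction \cite[Theorem 5.50]{KM}, the discrepancies of the exceptional divisors over the pair $(\cD'(P),\cN'(P))$ are integers greater than $-1$. Those centred in $\cN'(P)$ therefore have positive discrepancy over $\cD'(P)$, which is thus terminal.

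If $P\neq0$, the embedding dimension of $\cD'(P)$ at the origin is $\sum_{k_\rho>0}(4k_\rho^2-1)$. It equals $2|k|^2+1$ exactly when $|k|^2=1$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $T$ be a sum of binary representations, $(\Omega,o)$ a germ of complex manifold and $N:\Omega\to\End_{\tG}(T)$ a holomorphic map. Suppose that $N_0:=N(o)$ has square zero and that $N$ is transverse at $o$ to the $\GL_{\tG}(T)$-conjugacy class of $N_0$. Then the pull-back under $N$ of the diagram
$$
\widetilde\cN(T)\longrightarrow\cN(T)\subset\cD(T)\supset\cD'(T)
$$
is the product of a smooth germ with the germ over the origin of the same diagram for $P:=\ker N_0/\im N_0$.
\end{lemma}

\begin{proof}
Write $T=T_1\oplus T_2\oplus P$, where $N_0$ identifies $T_1$ with $T_2$ and vanishes on $T_2\oplus P$. Let $\fs$ be the affine space of equivariant block matrices
$$
\begin{pmatrix}0&u_1&u_4\\1&u_2&0\\0&u_3&N'\end{pmatrix}.
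$$
Its dimension is that of the centralizer of $N_0$. Consider the equivariant automorphisms $g$ which are the identity on $T_1$ and have the form $1+v$ on $P$, with $v:P\to T_1$. For $N$ near $N_0$, exactly one of them satisfies $g^{-1}Ng\in\fs$. Indeed, $g|_{T_2}$ must be $N|_{T_1}$, and $v$ is determined by the condition $N(1+v)P\subset T_1\oplus P$.

So $N\mapsto g^{-1}Ng$ is, near $N_0$, the projection of a product onto $\fs$. Its fibre over $N_0$ lies in the conjugacy class of $N_0$ and has the same dimension. Transversality therefore says that the composite $\Omega\to\fs$ is a submersion. Since the diagram is equivariant under conjugation, it remains to restrict it to $\fs$.

On $\fs$, the equations $N^2=t$ are equivalent to $u_1=t$, $u_2=u_3=u_4=0$ and $N'^2=t$. Then $\tr N_\rho=\tr N'_\rho$. For $t=0$, the admissible submodules $U$ are the $T_2\oplus U'$ with $(N',U')\in\widetilde\cN(P)$. These statements hold over any base ring.
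\end{proof}

\section{Clusters on the cone}\label{s:clusters}

Let $V$ be a $G$-module, $T:=V\otimes L$ and $H:=\GL_G(V)$. Then
$$
\End_{\tG}(T)=\big(\End_G(V)\otimes1\big)\oplus\big(\End(V)\otimes\fsl(L)\big)^G.
$$
Let $\cR$ be the vector space of triples $r=(\xi,i,j)$, where $\xi$ lies in the second summand, $i\in V^G$ and $j\in(V^\vee)^G$. We write
$$
\xi=\begin{pmatrix}c&-a\\b&-c\end{pmatrix}\quad\text{with }a,b,c\in\End(V),\qquad N(r):=\xi+ij\otimes1.
$$
The equation $\xi^2=t$ says exactly that $a,b,c$ commute and that $c^2-ab=t$.

The space $\cR$ parameterizes representations of the framed McKay quiver of $G$. For $\theta\in\Theta$, we define stability on $\cR$ by (\ref{eq:stab}), testing on the submodules preserved by $a,b,c$. The stable locus is a principal $H$-bundle over a smooth variety \cite{Ki}. For $\theta_+$, stability means that $i$ generates $V$ under $a,b,c$.

\begin{lemma}\label{lem:transverse}
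Let $r$ be stable and let $\Omega\subset\cR$ be a local section through $r$ of this principal bundle. Then $N|_\Omega$ is transverse at $r$ to the conjugacy class of $N(r)$.
\end{lemma}

\begin{proof}
Since $N$ is $H$-equivariant, we may replace $\Omega$ by $\cR$. Let $z\in\End_{\tG}(T)$ be orthogonal, for the trace form, to the image of $dN$ and to the tangent space of the class. Varying $\xi$ gives $z=h\otimes1$. Varying $i$ and $j$ gives $jh=0$ and $hi=0$. The second condition gives $[z,N(r)]=0$, hence $[z,\xi]=0$. So $h$ lies in the Lie algebra of the stabilizer of $r$, and $h=0$.
\end{proof}

The next lemma is modelled on Nakajima's argument for the plane \cite[Chapter 2]{N3}. We need it over non-reduced rings.

\begin{lemma}\label{lem:words}
Let $(t,r)$ have coefficients in a commutative $\IC$-algebra. If $N(r)^2=t$ and $\tr N(r)=0$, then $j\mu i=0$ for every word $\mu$ in $a,b,c$.
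\end{lemma}

\begin{proof}
Set $e:=ij$. The trace condition gives $ji=0$, which settles the empty word and shows that $e^2=0$. The equation $N(r)^2=t$ now says that $c^2-ab-t$, $c^2-ba-t$, $[a,c]$ and $[b,c]$ all have the form $\pm(eu+ue)$ with $u\in\{a,b,c\}$. In particular $[a,c]=ea+ae$.

Assume the result for words of length less than $d$, where $d\geq1$. By these relations, the map $\mu\mapsto j\mu i$ on words of length $d$ factors through a linear map $\varphi$ on the homogeneous part $(B/qB)_d=A_{2d}$. We have
$$
2\varphi(x^{2d})=2ja^di=\tr([a,c]a^{d-1})=0.
$$
This computation does not use equivariance, so it applies after any change of basis in $\SL(L)$. Hence $\varphi$ vanishes on the $2d$-th powers of all linear forms, and these span $A_{2d}$.
\end{proof}

Let $\cH$ be the scheme of pairs $(t,Z)$, where $Z\subset Q_t$ is a finite $G$-invariant subscheme. Its fibre over $0$ is $\Hilb(K)^G$. As in \cite{BS}, taking the even part of an ideal defines a morphism $\cS:\Hilb(\IC^2)^{\tG}\to\Hilb(K)^G$. To an invariant ideal $J\subset A^+$ of finite colength we attach its \emph{excess module}
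$$
\Ex(J):=\{u\in A^-\mid xu,yu\in J\}/JA^-.
$$

\begin{theorem}\label{th:local}
Over an analytic neighbourhood of $J$, the diagram
$$
\Hilb(\IC^2)^{\tG}\xrightarrow{\ \cS\ }\Hilb(K)^G\subset\cH
$$
is isomorphic, with its scheme structures, to the product of a smooth germ with the germ over the origin of $\widetilde\cN(P)\to\cN(P)\subset\cD(P)$, where $P=\Ex(J)$.
\end{theorem}

\begin{proof}
Take $V=A^+/J$. Consider the scheme of pairs $(t,r)$ such that $r$ is $\theta_+$-stable and $(t,N(r))\in\cD(T)$. By Lemma \ref{lem:words}, $j$ vanishes on this scheme. Its quotient by $H$ is therefore the open and closed part of $\cH$ where $\cO_Z\cong V$.

The map $\psi=(y,-x):A^+\otimes L\to A^-$ is surjective, its kernel is $\im\Xi$, and $\Xi=\binom xy\psi$. A submodule $J\oplus I^-$ of $A$ is an ideal if and only if $xJ+yJ\subset I^-$ and $xI^-+yI^-\subset J$. The first condition says that $\psi^{-1}(I^-)$ is the preimage of a submodule $U\subset T$ containing $\im N(r)$. The second says that $N(r)U=0$. Moreover $A^-/I^-=T/U$. This holds over any base ring, so $\cS$ is the pull-back of $\widetilde\cN(T)\to\cN(T)$.

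The same correspondence gives $\ker N(r)/\im N(r)\cong\Ex(J)$. We conclude by Lemmas \ref{lem:transverse} and \ref{lem:slice}.
\end{proof}

\section{Geometric construction}\label{s:construction}

From now on $V=\IC[G]^{\oplus n}$, so that $\dim T_\rho=2n\dim\rho$. Set
$$
\cZ:=\{(t,r)\in\IC\times\cR\mid(t,N(r))\in\cD'(T)\}.
$$

\begin{lemma}\label{lem:root}
Let $V'$ be a $G$-module and let $\xi\in(\End(V')\otimes\fsl(L))^G$ satisfy $\xi^2=s^2$, with $s\in\IC$. Suppose that the only elements of $\End_G(V')$ commuting with $\xi$ are the scalars. Set $U:=\im(\xi+s)$ and $\beta:=V'\oplus U$. Then $(\beta,\beta)\leq2$.
\end{lemma}

\begin{proof}
The conjugacy class of $\xi$ in $\End_{\tG}(V'\otimes L)$ is symplectic, of dimension $2\langle U,V'\otimes L\rangle-2\langle U,U\rangle$. It contains the $\GL_G(V')$-orbit of $\xi$, of dimension $\langle V',V'\rangle-1$. This orbit is isotropic, because $\tr(\xi\cdot([h,h']\otimes1))=0$. Hence
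$$
\tfrac12(\beta,\beta)=\langle V',V'\rangle+\langle U,U\rangle-\langle U,V'\otimes L\rangle\leq1.
$$
\end{proof}

\begin{lemma}\label{lem:generic}
If $\theta\in\Theta$ is generic, every $\theta$-semistable point of $\cZ$ is stable. In particular, the stable locus depends only on the chamber of $\theta$.
\end{lemma}

\begin{proof}
Otherwise, the orbit closure of some semistable point contains a direct sum of stable objects $(\IC\oplus V_\infty)\oplus V_1\oplus\dots\oplus V_l$, with $l\geq1$ and $\theta(V_k)=0$ for $1\leq k\leq l$. This sum lies in $\cZ$. Lemma \ref{lem:root} attaches to $V_k$ an element $\beta_k$ with $\theta(\beta_k)=0$ and with non-zero pure part. Since $\theta(\delta)\neq0$, we have $\beta_k=m_k\delta+\alpha_k$ with $\alpha_k\in\Phi$ and $m_k=\dim V_k^G\leq n$.

Genericity forces $m_k=n$. Thus $l=1$ and $V_\infty^G=0$, so $i=j=0$. As $\IC\oplus V_\infty$ is indecomposable, $V_\infty=0$. Then $n\theta(\delta)=\theta(V_1)=0$, a contradiction.
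\end{proof}

For generic $\theta$, let $\cM_\theta$ be the quotient by $H$ of the stable locus of $\cZ$. It is projective over $\cZ/\!/H$, and $\ell(\theta)$ is ample on it. Let $\cY_\theta$ be its fibre over $t=0$. Let $\cX_\theta$ be the quotient by $H$ of the scheme of pairs $(r,U)$, where $r$ is stable, $(N(r),U)\in\widetilde\cN(T)$ and $\dim U_\rho=n\dim\rho$. Forgetting $U$ defines a projective morphism $\cS:\cX_\theta\to\cY_\theta$.

\begin{lemma}\label{lem:quiver}
There is an isomorphism $\cX_\theta\cong\fM_{\tilde\theta}$ preserving the bundles $\cV_\rho$ for pure $\rho$.
\end{lemma}

\begin{proof}
We eliminate the binary vertices in the manner of Kraft and Procesi \cite{KP}. Write $\IC[\tG]^{\oplus n}=V\oplus V^-$. A quiver datum consists of $i$, $j$ and equivariant maps
$$
\phi=\tbinom xy:V^-\to T,\qquad\psi=(y,-x):T\to V^-.
$$
Its equation says that $\psi\phi=0$ and that $\phi\psi=N(r)$ for a triple $r=(\xi,i,j)$, where $a=x^2$, $b=y^2$ and $c=\frac12(xy+yx)$. Hence the data with $\psi$ surjective, modulo $\GL_{\tG}(V^-)$, are the pairs $(r,U=\ker\psi)$. It remains to compare the two notions of stability.

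Suppose that the datum is $\tilde\theta$-stable. Testing on $V\oplus\im\psi$ shows that $\psi$ is surjective. Let $V'\subset V$ be preserved by $a,b,c$, with $V'\subset\ker j$ or $i\in V'$. Then $N(r)$ preserves $V'\otimes L$, so $V'\oplus\psi(V'\otimes L)$ is preserved by $x,y$. As $\varepsilon$ is small, $r$ is $\theta$-semistable, hence stable.

Conversely, let $r$ be stable and $\psi$ surjective. The pure part $V'$ of a submodule preserved by $x,y$ is preserved by $a,b,c$, and strict inequalities for $\theta$ persist for $\tilde\theta$. Two cases of (\ref{eq:stab}) remain. If $V'=0$, the first inequality is strict for a non-zero submodule since $\varepsilon>0$. If $V'=V$, the submodule is everything.
\end{proof}

\begin{proposition}\label{prop:local}
For generic $\theta$, the scheme $\cM_\theta$ is a terminal Gorenstein variety, smooth over $\{t\neq0\}$. The scheme $\cY_\theta$ is a normal variety and $\cS$ is a crepant resolution of it. Assertion (2) of Theorem \ref{th:main} holds for $\cX_\theta\to\cY_\theta\subset\cM_\theta$.
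\end{proposition}

\begin{proof}
$\diamond$ At a point $r$ of $\cY_\theta$, the multiplicity of $\rho$ in $\ker N(r)/\im N(r)$ is an even number $2k_\rho$, since $\dim T_\rho$ is even. This defines the type. Lemmas \ref{lem:transverse} and \ref{lem:slice} give the local model. By Lemma \ref{lem:quiver}, $\cX_\theta$ is connected of dimension $2n$. So $\cY_\theta$ is connected, the smooth factor has dimension $2n-2|k|^2$, and $|k|^2\leq n$.

Let $\IC^*$ act with weights $4,2,1,1$ on $t,\xi,i,j$. By projectivity over $\cZ/\!/H$, every orbit in $\cM_\theta$ has a limit in $\cY_\theta$. Hence $\cM_\theta$ is connected, and the properties given by Lemma \ref{lem:model} near $\cY_\theta$ hold everywhere.

$\diamond$ Let $|k|^2\leq n$. By Theorem \ref{th:known}(4), the module $n\delta-\sum_\rho k_\rho\rho$ carries a $\theta$-semistable datum. As in Lemma \ref{lem:quiver}, it gives a $\theta$-semistable $r$ with $N(r)=\phi\psi$. This is a point of $\cY_\theta$ where $N(r)_\rho$ has rank at most $n\dim\rho-k_\rho$, so its type $k'$ satisfies $k'_\rho\geq k_\rho$ for all $\rho$. The local model of type $k'$ contains points of type $k$.
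\end{proof}

Let $\Sigma^\circ\subset\Sigma_n$ be the open set of cycles which avoid the origin and in which every non-free orbit has multiplicity at most one.

\begin{proposition}\label{prop:crepant}
For generic $\theta\in F$, there is a projective crepant birational morphism $\pi:\cM_\theta\to\Sigma_n$. The open set $\cM^\circ:=\pi^{-1}(\Sigma^\circ)$ and its tautological bundles do not depend on $\theta$, and the complement of $\cM^\circ$ has codimension at least two.
\end{proposition}

\begin{proof}
$\diamond$ \emph{The morphism.} Closed orbits in $\cZ$ are semisimple framed modules. By Lemma \ref{lem:words}, the subspace generated by $i$ lies in $\ker j$, so semisimplicity forces $i=0$, and then $j=0$. Thus $V=\bigoplus_{p\in Q_t}V_p$ is an equivariant $B$-module. For any such module and any $g\in\tG$,
\begin{equation}\label{eq:trace}
\sum_{\rho\in\Bin}\tr(g|\rho)\tr\xi_\rho=\tr(g\xi)=\sum_{p\text{ fixed by }g}\tr(g|V_p)\tr_L(gp).
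\end{equation}
Let $t\neq0$ and $g\neq\pm1$. Then $g$ has two fixed points $\pm p$ on $Q_t$. The traceless part of $g$ is a non-zero multiple of $p$, so $\tr_L(gp)\neq0$. Hence (\ref{eq:trace}) gives $\tr(g|V_p)=\tr(g|V_{-p})$. The sum of these two traces is $\tr(g|V)=0$, so both vanish. Thus each $V_p$ is a multiple of the regular representation of the stabilizer $G_p$. The same holds for $t=0$, where only the origin has a stabilizer. Conversely, by (\ref{eq:trace}), any module with this property satisfies $\tr\xi_\rho=0$ for all $\rho$.

Dividing lengths by $|G|$, we attach to each closed orbit a cycle $\sum p_k\in\Sigma_n$. For $u\in B^G$, the power sum $\sum u(p_k)=\tr u(a,b,c)/|G|$ is a regular function on $\cZ/\!/H$. Power sums generate the ring of $\Sym^n(\IC^3/G)$, so we get a morphism $(\cZ/\!/H)_{\rm red}\to\Sigma_n$. It is homogeneous and only the vertex maps to the vertex, so it is finite. This defines the projective morphism $\pi$. By construction, $\pi\circ\cS$ is the resolution of Theorem \ref{th:known}(1).

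$\diamond$ \emph{Independence of $\theta$.} A point of $\cM_{\theta_+}$ over $\Sigma^\circ$ is a subscheme $Z$ which is a $G_p$-cluster at each of its points with $G_p\neq1$. A proper invariant ideal of a cluster does not contain the trivial representation. So an invariant ideal of $\cO_Z$ is, as a $G$-module, a sum of copies of $\IC[G]$ and of modules $\gamma_{\Lambda,\chi}$. Hence $Z$ is $\theta$-stable. Over $\Sigma^\circ$, the variety $\cM_{\theta_+}$ is therefore open in $\cM_\theta$. It is also closed, by properness, so the two agree there.

The fibre over a sum of $n$ distinct free orbits is one point. Thus $\pi$ is birational.

$\diamond$ \emph{Crepancy.} By adjunction, $K_{\cM_\theta}$ pulls back to $K_{\cX_\theta}=0$. Every complete curve in $\cM_\theta$ degenerates under $\IC^*$ to a cycle in $\cY_\theta$, so $K_{\cM_\theta}$ is numerically trivial over $\Sigma_n$. By Lemma \ref{lem:Sigma} and the negativity lemma \cite[Lemma 3.39]{KM}, $\pi$ is crepant.

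$\diamond$ \emph{Codimension.} The irreducible divisor $\cY_\theta$ meets $\cM^\circ$. The fibres over $t\neq0$ are permuted by $\IC^*$, so each is a projective crepant resolution of the symplectic variety $\Sym^n(Q_t/G)$. Such a resolution is semismall \cite[Lemma 2.11]{Ka}: the preimage of a subset of codimension $d$ has codimension at least $d/2$. The complement of $\Sigma^\circ$ in $\Sym^n(Q_t/G)$ has codimension at least four, which concludes the proof.
\end{proof}

\section{All minimal models}\label{s:all}

We now identify $F$ with the interior of the movable cone, up to a one-dimensional kernel when $n=1$. This is the strategy used in \cite{BC} for symplectic resolutions.

\begin{theorem}\label{th:all}
The minimal models of $\Sigma_n$ are exactly the $\cM_\theta$ with $\theta\in F$ generic. Two of them are isomorphic if and only if their parameters lie in the same chamber.
\end{theorem}

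\begin{proof}
$\diamond$ \emph{The class group.} The divisor $\cY_\theta$ is not exceptional. By semismallness, an exceptional divisor of $\pi$ lies, for $t\neq0$, over a stratum of codimension two in $\Sym^n(Q_t/G)$. The description of $\cM^\circ$ then gives the following list.
\begin{itemize}
\item If $n\geq2$, the divisor where one free orbit is doubled. It is swept out by the lines of tangent directions, on which $\ell(\theta')$ has degree $\theta'(\delta)$.
\item For each class of pairs $(\Lambda,\chi)$, the divisor swept out by the curves $E(\chi)$ of $G_\Lambda$-clusters in $Q_{q(p)}$ supported at a point $p\in\Lambda\setminus\{0\}$, the other $n-1$ orbits being free. The tautological line bundle of a character $\chi'$ of $G_\Lambda$ has degree $1$ on $E(\chi)$ if $\chi'=\chi$, and $0$ otherwise \cite{GSV}. So $\ell(\theta')$ has degree $\theta'(\gamma_{\Lambda,\chi})$ on these curves.
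\end{itemize}
Each family of curves has an irreducible parameter space, so each of these divisors is irreducible. Let $e$ be the number of items in the list. The curves lie in the smooth locus, so their degrees define linear maps
$$
\Theta\xrightarrow{\ \ell\ }\Cl(\cM^\circ)_\IQ\xrightarrow{\ \deg\ }\IQ^e.
$$
The composite is surjective by Lemma \ref{lem:basis}. The middle space has dimension at most $e$ by Lemma \ref{lem:Sigma}. Hence $\deg$ is an isomorphism and $\ell$ is surjective. Since $\Cl(\cM_\theta)=\Cl(\cM^\circ)$, the variety $\cM_\theta$ is $\IQ$-factorial. By Propositions \ref{prop:local} and \ref{prop:crepant} it is a minimal model.

$\diamond$ \emph{Every model occurs.} Any minimal model $\cM$ is isomorphic to $\cM_{\theta_+}$ in codimension one \cite[Theorem 3.52]{KM}. Its ample cone is thus an open subset of $\Cl(\cM^\circ)_\IQ$. A very ample linear system has no fixed divisor, so it has non-negative degree on a family of curves sweeping out a divisor. By openness, there is a generic $\theta\in F$ such that $\ell(\theta)$ is ample on $\cM$. (For $n=1$, Lemma \ref{lem:basis} lets us choose $\theta(\delta)$ freely.) Both $\cM$ and $\cM_\theta$ are then the Proj of the section ring of a multiple of $\ell(\theta)$ on $\cM^\circ$.

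$\diamond$ \emph{Distinct chambers.} Parameters in one chamber give the same model by Lemma \ref{lem:generic}. Conversely, an isomorphism $\cM_\theta\cong\cM_{\theta'}$ over $\Sigma_n$ is the identity on $\cM^\circ$. So $\ell(\theta')$ is ample on $\cM_\theta$, hence nef on $\cX_\theta=\fM_{\tilde\theta}$. By Theorem \ref{th:known}(2),(3), $\theta'$ lies in the closure of the region of $\tilde\theta$. Being generic, it lies in the chamber of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assertions (1) and (2) follow from Theorem \ref{th:all}, Proposition \ref{prop:local} and the fact that $\pi\circ\cS$ is a symplectic resolution of $\Sym^n(K/G)$. For (3), take $\theta=\theta_+$. The proof of Theorem \ref{th:local} identifies $\cX_{\theta_+}$ and $\cS$, and embeds $\cM_{\theta_+}$ as a closed subscheme of $nG\text{-}\Hilb(\IC^3)$. Lemma \ref{lem:model}(1) identifies $\cY_{\theta_+}$. The unions of $n$ free orbits form a dense open subset of the variety $\cM_{\theta_+}$.
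\end{proof}

\section{Marked diagrams}\label{s:markings}

\subsection{A fundamental domain}

Set $\lambda:=\sum_{\rho\in\Bin}(\dim\rho)\rho$ and
$$
W':=\{u\in W\mid u\Bin=\Bin,\ u\lambda=\lambda\}.
$$
This group acts on $\Theta$ and permutes its chambers. Two elements of $W$ sending $\Bin$ into $\tD$ define the same affine marking if and only if they lie in the same coset $wW'$. Call a chamber \emph{positive} if $\theta(\delta)>0$ on it.

\begin{lemma}\label{lem:domain}
The group $W'$ acts freely on the positive chambers. Each orbit contains exactly one chamber meeting $F$, and this chamber lies in $F$.
\end{lemma}

\begin{proof}
$\diamond$ Since $\lambda\otimes L=\IC[G]^{\oplus2}$, the roots orthogonal to $\lambda$ are those whose pure and binary parts have the same dimension. Let $\Phi_\lambda$ be this root system. We claim that
$$
F=\{\theta\in\Theta\mid\theta(\delta)>0\text{ and }\theta>0\text{ on }\Phi_\lambda^+\}.
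$$
The module $\gamma_{\Lambda,\chi}$ underlies a simple equivariant sheaf on the orbit of a point of $\Lambda\cap Q_1$. It has no invariants, so by Lemma \ref{lem:root} it is the pure part of an element of $\Phi_\lambda^+$.

Conversely, let $\alpha\in\Phi_\lambda^+$. A positive root on which a central element of $\IC[\tG]$ has trace zero carries an equivariant pair $(x,y)$ whose commutator is this element (\cite{CBH}, \cite[Theorem 3.3]{CB}). So we can solve $[x,y]=2$ on the pure part of $\alpha$ and $[x,y]=-2$ on its binary part. In the notations of Lemma \ref{lem:quiver}, $\psi\phi=2$, and $\xi:=\phi\psi-1$ has opposite diagonal entries and square $1$. Thus the pure part of $\alpha$ is a non-zero equivariant sheaf on $Q_1$ without invariants. Its composition factors are modules $\gamma_{\Lambda,\chi}$. This proves the claim, and shows that a chamber meeting $F$ lies in $F$.

$\diamond$ Let $\theta$ be generic with $\theta(\delta)>0$. No root of $\Phi_\lambda$ vanishes at $\theta$, and the stabilizer of $\lambda$ in $W$ is the Weyl group of $\Phi_\lambda$. So there is a unique $u\in W$ fixing $\lambda$ such that $u\theta$ is positive on $\Phi_\lambda^+$. We have to show that $u\in W'$.

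Let $\sigma$ be the product of the reflections in the roots of $\Bin$. It fixes $\theta$, sends $\lambda$ to $-\lambda$, and permutes $\Phi^+\setminus\Bin$. Hence it preserves $\Phi_\lambda^+$, and uniqueness gives $\sigma u\sigma=u$. So $u$ permutes the roots negated by $\sigma$, which form the set $\pm\Bin$. Since $u\lambda=\lambda$, it permutes $\Bin$.
\end{proof}

\subsection{One orbit}

\begin{proof}[Proof of Theorem \ref{th:threefold}]
$\diamond$ \emph{The bijection.} Let $n=1$. All minimal models are smooth, by Theorem \ref{th:main} and Lemma \ref{lem:model}. For $\theta$ in a positive chamber, let $w\in W$ be such that $\tilde\theta$ is positive on $w^{-1}\Delta$. The roots of $\Bin$ take the least positive value $\varepsilon$, so $w\Bin\subset\Delta$. Conversely, such a $w$ comes from exactly one positive chamber, given by $\theta(w^{-1}\alpha)>0$ for $\alpha\in\Delta\setminus w\Bin$. By Theorem \ref{th:all} and Lemma \ref{lem:domain}, minimal models correspond to cosets $wW'$, that is, to markings.

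As $\ell(\theta)$ is ample on $\cY_\theta$, Theorem \ref{th:known}(3) shows that $\cS$ contracts $E(\alpha)$ if and only if $\alpha\in w\Bin$. These curves are disjoint and go to nodes. Any other $E(\alpha)$ meets each of them transversally in at most one point, so it maps isomorphically. The parameter $\theta_+$ gives $w=1$, and $\cM_{\theta_+}=G\text{-}\Hilb(\IC^3)$ since the latter is a variety \cite{BKR}.

$\diamond$ \emph{Projectivity.} Let $M\to\IC^3/G$ be a proper crepant resolution, with fibre $C$ over the origin. It is isomorphic to $\cM_{\theta_+}$ in codimension one \cite[Theorem 3.52]{KM}. By the list in Section \ref{s:all}, no divisor is contracted to a point, so the fibres have dimension at most one. The Euler vector field extends to $M$ by Hartogs' theorem, and it is complete by properness. Its flow moves any compact set into any neighbourhood of $C$. Hence $H^2(M,\IQ)\cong H^2(C,\IQ)$.

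Applied to $\cM_{\theta_+}$, this and Theorem \ref{th:known}(3) show that $H^2(\cM_{\theta_+},\IQ)$ is spanned by divisors. Removing a subset of complex codimension two from a manifold does not change $H^2$, so $H^2(M,\IQ)$ is spanned by divisors too. Thus some divisor on $M$ is positive on all components of $C$. It is relatively ample over a neighbourhood of the origin. By the flow it is positive on every contracted curve, so it is relatively ample everywhere.

$\diamond$ \emph{Types A and D.} We number the simple roots as Bourbaki does. For $C_m$, the diagram $A_{2m-1}$ has only one set of $m$ non-adjacent vertices, and all labels are $1$.

For the group $D_m$, the roots are $\pm\epsilon_u\pm\epsilon_v$ in $\IR^{m+2}$, and $W$ acts by signed permutations with an even number of signs. The roots of $\Bin$ do not involve $\epsilon_1$, so the parity condition plays no role.

If $m=2l$, then $\Bin$ consists of $l$ roots with disjoint supports, labelled $2$. The markings are the sets of $l$ non-adjacent vertices which do not contain both $2l+1$ and $2l+2$. There are $(l+1)+2\binom{l+1}2=(l+1)^2$ of them.

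If $m=2l+1$, then $\Bin$ contains in addition two roots with the same support, labelled $1$. They must be placed on $2l+2$ and $2l+3$. There remain $l$ non-adjacent vertices to choose among $1,\dots,2l$, which gives $l+1$ markings.

$\diamond$ \emph{Type E.} Let $\Pi$ be a marking and $\alpha\in\Delta\setminus\Pi$. If $\alpha$ has exactly one neighbour in $\Pi$, we may \emph{slide} that mark to $\alpha$. If it has exactly two, we may \emph{swap} their labels. These moves are realized in the Weyl group of a subdiagram $A_2$ or $A_3$ orthogonal to the other marks.

In the table, a word denotes a set of vertices, and $u\in\{1,3\}$. The last column lists the sets reached from $\Bin$ by slides.
$$
\begin{array}{|c|c|c|l|}\hline
&\Bin&\text{labels}&\text{sets reached}\\\hline
E_6&235&2,2,2&146,\ 2u5,\ 2u6\\
E_7&146&2,4,2&146,\ 147,\ u57,\ 2u5,\ 2u6,\ 2u7\\
E_8&1468&2,6,4,2&1468,\ 2u57,\ 2u58,\ 2u68\\\hline
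\end{array}
$$
These are all the sets of $|\Bin|$ non-adjacent vertices, except for $257$ in $E_7$. The sum of the roots of $257$ pairs evenly with every root, and that of $146$ does not, so these two sets are not conjugate. We thus have $5$, $10$ and $7$ underlying sets.

In $E_7$ and $E_8$, the swaps on $\Bin$ exchange consecutive marks, so they generate all permutations. Each set therefore carries $3$ labellings in $E_7$ and $12$ in $E_8$. This gives $5$, $30$ and $84$ markings, and the last assertion of the theorem.
\end{proof}

\subsection{Any number of orbits}

We adapt the count of alcove points used by Haiman \cite[\S7.4]{Ha} and Athanasiadis \cite{At} for generalized Catalan numbers.

\begin{proof}[Proof of Theorem \ref{th:count}]
Normalize by $\theta(\delta)=1$. The positive chambers become the regions of the affine arrangement
$$
\theta(\alpha)=m,\qquad\alpha\in\Phi\setminus\pm\Bin,\ |m|<n,
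$$
in a space of dimension $r=|\Delta|-|\Bin|$. Let $\chi$ be its characteristic polynomial. The number of regions is $(-1)^r\chi(-1)$, and for a large prime $p$ the value $\chi(p)$ counts the $\IF_p$-points of the complement \cite[\S3.11]{St}. We view these points in $\Hom(\IZ\Delta,\IF_p)$.

Each $z\in\IN^{\tD}$ with $\sum d_\alpha z_\alpha=p$ defines a form $\bar z\in\Hom(\IZ\Delta,\IF_p)$ with $\bar z(\alpha)=z_\alpha$ on $\tD$. These $z$ are the coweights in the $p$-fold dilate of the closed fundamental alcove. Since $p$ is prime to the index of connection $f$, each $W$-orbit contains $\bar z$ for exactly $f$ values of $z$. The roots vanishing at $\bar z$ form a root system with base $\{\alpha\mid z_\alpha=0\}$, whose Weyl group is the stabilizer of $\bar z$.

It follows that $f\chi(p)$ is the number of pairs $(w,z)$ such that $\{\alpha\mid z_\alpha=0\}=w\Bin$ and $w^{-1}\bar z$ lies in the complement. Given the first condition, the second is equivalent to $z_\alpha\geq n$ for all $\alpha\notin w\Bin$. Necessity is clear. For sufficiency, let $\beta\in\Phi^+\setminus\pm w\Bin$. Then $z(\beta)$ and $p-z(\beta)$ are the values of $z$ on two positive affine roots not supported on $w\Bin$, so both are at least $n$.

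Let $P_\Pi(m)$ be the quasi-polynomial counting the $z\in\IN^{\tD\setminus\Pi}$ with $\sum d_\alpha z_\alpha=m$. By Ehrhart reciprocity \cite[\S4.6]{St}, the number of solutions in positive integers is $(-1)^rP_\Pi(-m)$ for $m>0$. Each affine marking comes from $|W'|$ elements $w$. Hence
$$
f\chi(p)=(-1)^r|W'|\sum_\Pi P_\Pi\big((n-1)h_\Pi-p\big).
$$
Both sides are polynomial in $p$ on the class of $-1$ modulo a common period. This class contains infinitely many primes, so the identity holds at $p=-1$. By Theorem \ref{th:all} and Lemma \ref{lem:domain}, the number of minimal models is $(-1)^r\chi(-1)/|W'|$, which gives the formula.
\end{proof}

\section{Example: cyclic groups}\label{s:example}

For $G=C_m$, the diagram $\tD$ is a cycle of length $f=2m$. There are two affine markings, each with $h_\Pi=m$. So $\Sigma_n$ has $\frac1m\binom{nm}{m-1}$ minimal models.

Take $m=n=2$, and let $\fm$ be the ideal of the vertex in $A^+$. Then $J=\fm^2$ is a point of $2G\text{-}\Hilb(K)$. Its excess module is the space of binary cubics, in which each of the two binary characters occurs twice. The type is $(1,1)$, and the fibre of $\cS$ in $\cX$ is $\mathbb P_1\times\mathbb P_1$. Near $J$, the variety $\cY$ is $K\times K$ and $\cM$ is the quadric cone $q(p)=q(p')$ in $\IC^6$.

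Theorem \ref{th:local} says that $2G\text{-}\Hilb(K)$ has embedding dimension $7$ at $J$, one more than $\cY$. We check this directly. The tangent space is $\Hom_G(\fm^2/\fm^3,\fm/\fm^2)$. The trivial and the sign character have multiplicities $3,2$ in the source and $1,2$ in the target, which gives dimension $3+4=7$.

\section{Application}\label{s:application}

For one orbit, the minimal models are smooth and the Hilbert scheme of the cone is reduced. We can now say exactly when these two properties persist.

\begin{corollary}\label{cor:application}
Let $G$ be a non-trivial polyhedral group.
\begin{enumerate}
\item The variety $\Sigma_n$ has a projective crepant resolution if and only if $n=1$, or $G=D_2$ and $n\leq3$.
\item The scheme $nG\text{-}\Hilb(K)$ is reduced if and only if $n=1$ or $G=D_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{th:main} and Lemma \ref{lem:model}, a minimal model is singular if and only if some $k\in\IN^{\Bin}$ satisfies $2\leq|k|^2\leq n$. By the same results and Theorem \ref{th:local}, the Hilbert scheme is non-reduced if and only if some $k$ with $|k|^2\leq n$ has two non-zero entries. The Klein four-group $D_2$ is the only non-trivial $G$ with a single binary representation. For this group, the least value of $|k|^2$ above $1$ is $4$.
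\end{proof}

For $G=D_2$, the affine markings are the five vertices of $\tD$. Theorem \ref{th:count} gives $4$, $64$ and $258$ projective crepant resolutions of $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ respectively.

\end{document}
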